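\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stab}{Stab}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{id}
\newcommand{\FC}{\mathfrak{C}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FA}{\mathfrak{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\inv}{\mathrm{inv}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem*{conjA}{Conjecture (A)}
\theoremstyle{remark}
\newtheorem{clm}{Claim}
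\numberwithin{equation}{section}

\title{The idempotent theorem for NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gannon, Hoffmann and Krupi\'nski defined a convolution product of invariant Keisler measures which extends definable convolution from groups to theories. We prove that it is associative in every NIP theory, and we describe all of its idempotents. Up to null sets, and locally if the language or the model is uncountable, an idempotent is the product measure on a Rees matrix semigroup $I\times K\times J$, where $K$ is a compact group carrying its Haar measure. No definability or generic stability is assumed, and the theorem also applies to definable groups. A definable idempotent factors exactly through the Haar measure on a group of types. The outer factors are unavoidable: an NIP theory satisfies the conjectured correspondence between fim idempotents and subgroups of the automorphism group if and only if it is stable. For limits of random walks, we identify $I$ with the definable Poisson boundary.
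\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
We classify the idempotents in the convolution semigroups of Keisler measures attached to NIP theories. In harmonic analysis, idempotent measures describe the long-term behavior of random walks. On a compact group they are the Haar measures of closed subgroups. On a compact semigroup two further factors appear, as in the following construction.

\begin{definition}\label{def:rees}
Let $(I,\alpha)$ and $(J,\beta)$ be standard probability spaces, $K$ a compact metrizable group with Haar measure $h_K$, and $P\colon J\times I\to K$ a Borel map. The associated \emph{Rees space} is $R=I\times K\times J$ with the measure $\rho=\alpha\otimes h_K\otimes\beta$ and the multiplication
$$(i,g,j)(i',g',j')=(i,\;gP(j,i')g',\;j').$$
\end{definition}

Multiplication sends $\rho\otimes\rho$ to $\rho$. Conversely, by work of Pym \cite{Pym} and of Heble and Rosenblatt \cite{HR}, every idempotent probability measure on a compact metrizable semigroup with jointly continuous multiplication has this form on its support.

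The search for a definable counterpart began with Chernikov and Gannon \cite{CG1}, who showed that the idempotent Keisler measures on a stable group are the invariant measures on its type-definable subgroups. Similar correspondences were obtained for $G^{00}$-invariant measures in NIP groups \cite{CG1,CG2}, and for frequency interpretation (\emph{fim}) measures in abelian groups \cite{CGK}. Recently Chernikov \cite{Che} settled the case of fim measures in all NIP groups, and Hoffmann \cite{Hof1,Hof2} treated further classes of groups. Each of these results restricts the measure or the group, and some restriction is needed: general idempotents in NIP groups do not come from subgroups \cite[Example 4.5]{CG2}. The classical theorem on semigroups does not apply to them either, since multiplication of types is continuous on one side only.

Our main result, Theorem \ref{thm:main}, covers all invariant measures in all NIP theories. We work in the setting of Gannon, Hoffmann and Krupi\'nski \cite{GHK}, which contains that of definable groups. We also answer their question on associativity and determine the NIP theories in which their main conjecture holds.

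\subsection{Associativity of the convolution product}
Let $\FC$ be a monster model of a complete $\CL$-theory $T$, and let $M\prec\FC$ be a small model enumerated by $\bar m$. We write
$$S=S^{\inv}_{\bar m}(\FC,M)\qquad\text{and}\qquad\FM=\FM^{\inv}_{\bar m}(\FC,M)$$
for the spaces of global $M$-invariant types and Keisler measures, in variables $\bar y$, that concentrate on $\tp(\bar m/\emptyset)$. For NIP $T$, a convolution product $*$ on $\FM$ is constructed in \cite{GHK}. It is shown there to be associative on types, on definable measures, on finitely satisfiable measures, and when $\CL$ and $M$ are countable. The general case is \cite[Question 1.1]{GHK}.

\begin{theorem}\label{thm:assoc}
If $T$ is NIP, then $*$ is associative on $\FM$, for every $M$.
\end{theorem}

We deduce this from a Fubini theorem (Theorem \ref{thm:fubini}), which also underlies the classification. As in the work on the Morley product in \cite{CG1,CoG}, the tool is the existence of smooth extensions.

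\subsection{Classification of idempotent measures}
The stabilizer of a fim measure $\mu\in\FM$ has the form $\stab(\mu)=\{\sigma\in\aut(\FC):\ \models\pi(\sigma(\bar m);\bar m)\}$ for a partial type $\pi$. The main conjecture of \cite{GHK} reads as follows.

\begin{conjA}
A measure $\mu\in\FM$ which is fim over $M$ is idempotent if and only if it is the unique $\stab(\mu)$-invariant measure in $\FM$ concentrated on $\pi(\bar y;\bar m)$.
\end{conjA}

In \cite{GHK} this is proved for stable theories, for types in rosy theories, and for measures in NIP theories that are invariant under the Kim--Pillay strong automorphisms. In view of Chernikov's theorem for groups, one might expect it to hold in all NIP theories. In fact, within NIP, it characterizes stability.

\begin{theorem}\label{thm:A}
Let $T$ be NIP. Conjecture (A) holds for all small models of $T$ if and only if $T$ is stable. If $T$ is unstable, then over some model of cardinality $|T|$ there is a fim idempotent whose support is disjoint from $[\pi(\bar y;\bar m)]$.
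\end{theorem}

The conjecture also fails for a generically stable type in the theory of dense trees (Example \ref{ex:tree}). Thus subgroups do not suffice even for fim measures, and we turn to Rees spaces. We write $pq$ for the product $p*q$ of types.

\begin{definition}\label{def:coord}
Let $\mu\in\FM$, and let $\Phi$ be a set of formulas over $\FC$ in the variables $\bar y$. \emph{Rees coordinates} for $\mu$ on $\Phi$ consist of a Rees space $(R,\rho)$, a Borel map $\kappa\colon S\to R$ with $\kappa_*\mu=\rho$, and Borel sets $B_\varphi\subseteq R$, such that for each $\varphi\in\Phi$,
$$\varphi\in p\iff\kappa(p)\in B_\varphi\qquad\text{and}\qquad\varphi\in pq\iff\kappa(p)\kappa(q)\in B_\varphi$$
for $\mu$-almost every $p$ and then $\mu$-almost every $q$.
\end{definition}

\begin{theorem}[Idempotent theorem]\label{thm:main}
Let $T$ be NIP and $\mu\in\FM$. Then $\mu*\mu=\mu$ if and only if $\mu$ has Rees coordinates on every countable set of formulas.

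If $\CL$ and $M$ are countable and $\mu$ is idempotent, then one system of coordinates serves all formulas. In this case $\kappa$ induces an isomorphism of measure algebras, and $\kappa(pq)=\kappa(p)\kappa(q)$ for almost every $p$ and then almost every $q$.
\end{theorem}

The theorem describes measures in terms of the multiplication of types. It does not say which types are idempotent, since for a type all three factors are trivial. For definable measures, and so for fim measures, we obtain a statement with no exceptional null sets, which can take the place of Conjecture (A). Haar measures on groups of types are introduced in Definition \ref{def:haar}.

\begin{theorem}\label{thm:def}
Let $T$ be NIP and let $\mu\in\FM$ be definable over $M$. The following are equivalent:
\begin{enumerate}
\item $\mu$ is idempotent;
\item there are a subgroup $K$ of $S$ with a Haar measure $h$, and $\mu_1,\mu_2\in\FM$, such that $\mu=\mu_1*h*\mu_2$ and $\mu_2*\mu_1=h$.
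\end{enumerate}
In this case $\supp(\mu)$ is a semigroup, and $K$ may be taken to be its Ellis group.
\end{theorem}

A definable theory of Poisson boundaries is among the goals announced in \cite{GHK}. We show that the definable Poisson boundary of a random walk on $\aut(M)$ is the factor $I$ of any of its limiting idempotents. We also show that every minimal flow of types carries a unique stationary measure (Theorem \ref{thm:walk}).

\subsection{Structure of text}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:fubini} proves the Fubini theorem and associativity. Section \ref{sec:rees}, which uses no model theory, constructs a compact group from an almost everywhere associative multiplication. Section \ref{sec:class} proves Theorems \ref{thm:main} and \ref{thm:def}, and Section \ref{sec:A} proves Theorem \ref{thm:A}. Random walks are treated in Section \ref{sec:walk}.

\section{Preliminaries}\label{sec:prelim}

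From now on \textbf{$T$ is NIP}. We identify Keisler measures with regular Borel probability measures on type spaces, and types with Dirac measures. We write $\mu(f)$ for $\int f\,d\mu$. The letter $x$ denotes a finite tuple of variables, and $X=S_x(M)$.

\subsection{Types and Keisler measures}
We use the following results from \cite{HP,HPS} and \cite[Chapter 7]{Sim}.

\begin{fact}\label{fact:nip}
\begin{enumerate}
\item $\FM$ is the space of regular Borel probability measures on $S$, and its members are Borel-definable over $M$. For $p\in S$, the set $\{\tp(b/M):\varphi(b;\bar y)\in p\}$ is a finite Boolean combination of closed subsets of $X$.
\item Given $\mu\in\FM$, a formula $\varphi(x;\bar y)$ and $\epsilon>0$, there are $p_1,\dots,p_n\in\supp(\mu)$ whose average is within $\epsilon$ of $\mu$ on every instance $\varphi(b;\bar y)$.
\item Every $\eta\in\FM_x(M)$ has a global extension that is smooth over some small model $N\supseteq M$.
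\item Let $\hat\eta$ be smooth over $N$. Given $\varphi(x;\bar y)$ and $\epsilon>0$, there are finitely many $\CL(N)$-formulas $\psi_k(\bar y)$, $\theta^-_k(x)$, $\theta^+_k(x)$ such that the $\psi_k$ form a partition, $\hat\eta(\theta_k^+\wedge\neg\theta_k^-)<\epsilon$, and $\theta_k^-(\FC)\subseteq\varphi(\FC;c)\subseteq\theta_k^+(\FC)$ whenever $\models\psi_k(c)$.
\item A global measure is fim over $M$ if and only if it is definable over $M$ and finitely satisfiable in $M$. This holds for measures smooth over $M$.
\end{enumerate}
\end{fact}

\subsection{The convolution product}
We restate the definitions of \cite[Section 4.2]{GHK} in terms of an action. For $p\in S$ and $r=\tp(b/M)\in X$, put
$$p\cdot r:=\{\varphi(x;\bar m):\varphi(b;\bar y)\in p\}\in X.$$
If $\sigma\in\aut(\FC)$ and $\sigma(\bar m)\models p|_b$, then $p\cdot r=\tp(\sigma^{-1}(b)/M)$. The map $p\mapsto p\cdot r$ is continuous; it is the map $h_b$ of \cite{GHK}. For $D\subseteq X$ and $B\subseteq S$ we write
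$$p^{-1}D:=\{r\in X:p\cdot r\in D\},\qquad p^{-1}B:=\{q\in S:pq\in B\}.$$
For $\mu\in\FM$ and $\eta\in\FM_x(M)$, define $\mu\cdot\eta\in\FM_x(M)$ on clopen sets $U$ by
$$(\mu\cdot\eta)(U):=\int_X\mu(\{p:p\cdot r\in U\})\,d\eta(r).$$
In particular, $\mu\cdot r$ is the pushforward of $\mu$ along $p\mapsto p\cdot r$. The convolution $\mu*\nu$ is the unique measure such that $(\mu*\nu)\cdot r=\mu\cdot(\nu\cdot r)$ for all $x$ and $r$.

By \cite{GHK}, $\FM$ is closed under $*$, and $S$ is a monoid with identity $\tp(\bar m/\FC)$ in which each map $p\mapsto pq$ is continuous. We have $(pq)\cdot r=p\cdot(q\cdot r)$, and the definition of $*$ amounts to
\begin{equation}\label{eq:def}
(\mu*\nu)(f)=\iint f(pq)\,d\mu(p)\,d\nu(q)\qquad\text{for } f\in C(S).
\end{equation}
If $\mu$ is definable over $M$, then the inner integral is continuous in $q$, so $\nu\mapsto\mu*\nu$ is continuous.

\begin{remark}
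Let $G$ be a definable group. By \cite[Section 5]{GHK}, adding an affine sort identifies $S^{\inv}_G(\FC,M)$ with a closed subsemigroup of the semigroup $S$ of an NIP expansion. This identification preserves convolution and definability of measures. Hence Theorems \ref{thm:main} and \ref{thm:def} also hold for definable convolution on $G$.
\end{remark}

\section{A Fubini theorem for convolution}\label{sec:fubini}

The maps $q\mapsto pq$ are not continuous, and we do not know that they carry regular measures to regular measures. In this section we show that $p*\nu$ still behaves as the image of $\nu$ on a $\sigma$-algebra that is closed under all translations.

\begin{lemma}\label{lem:sandwich}
Let $\eta\in\FM_x(M)$, let $\hat\eta$ be a global extension smooth over $N\supseteq M$, and let $U=[\varphi(x;\bar m)]\subseteq X$.
\begin{enumerate}
\item If $p\in S$ and $c\models p|_N$, then $[\varphi(x;c)]$ and the preimage of $p^{-1}U$ in $S_x(\FC)$ differ by an $\hat\eta$-null set.
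\item The map $p\mapsto\one_{p^{-1}U}$ from $S$ to $L^1(\eta)$ is continuous.
\item $(\mu\cdot\eta)(U)=\int\eta(p^{-1}U)\,d\mu(p)$ for every $\mu\in\FM$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ and take $\psi_k,\theta_k^\pm$ from Fact \ref{fact:nip}(4). The sets $W_k=\{p\in S:\psi_k\in p\}$ form a clopen partition. Let $p\in W_k$. If $c\models p|_N$, then $[\varphi(x;c)]$ lies between $[\theta_k^-]$ and $[\theta_k^+]$. Applying this to a realization of $p|_{Nb}$, for an arbitrary $b$ in $\FC$, we get
\begin{equation}\label{eq:sand}
\models\theta_k^-(b)\ \Longrightarrow\ p\cdot\tp(b/M)\in U\ \Longrightarrow\ \models\theta_k^+(b).
\end{equation}
So the preimage of $p^{-1}U$ also lies between $[\theta_k^-]$ and $[\theta_k^+]$. As $\epsilon$ is arbitrary, (1) follows. For $p,p'\in W_k$ we obtain $\eta(p^{-1}U\mathbin\triangle p'^{-1}U)<\epsilon$, which gives (2). By \eqref{eq:sand}, both sides of (3) lie between $\sum_k\mu(W_k)\hat\eta(\theta_k^-)$ and $\sum_k\mu(W_k)\hat\eta(\theta_k^+)$.
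\end{proof}

\begin{lemma}\label{lem:boolean}
Let $D\subseteq X$ be a Boolean combination of sets $s_k^{-1}U_k$, where $s_k\in S$ and $U_k$ is clopen. Then for all $\mu\in\FM$ and $\eta\in\FM_x(M)$,
$$(\mu\cdot\eta)(D)=\int\eta(p^{-1}D)\,d\mu(p).$$
\end{lemma}

\begin{proof}
First suppose that $\mu$ is a type $p$. Write $U_k=[\varphi_k(x;\bar m)]$, and let $\Theta$ denote the given Boolean combination. Take $\hat\eta$ and $N$ as in Lemma \ref{lem:sandwich}, and $\sigma\in\aut(\FC)$ with $\sigma(\bar m)\models p|_N$. Define $\eta'$ by $\eta'(\psi(x;c)):=\hat\eta(\psi(x;\sigma(c)))$. It is smooth over a small model $N'\supseteq M\cup\sigma^{-1}[N]$, and it extends $p\cdot\eta$ by Lemma \ref{lem:sandwich}(1).

Choose $c_k\models s_k|_{N'}$. For $b$ in $N$, we have $\sigma^{-1}(b)\models p\cdot\tp(b/M)$, and so
$$\models\psi(b;\sigma(c_k))\iff\psi(\sigma^{-1}(b);\bar y)\in s_k\iff\psi(b;\bar y)\in s_kp.$$
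Thus $\sigma(c_k)\models(s_kp)|_N$. We apply Lemma \ref{lem:sandwich}(1) to $\eta'$ and then to $\hat\eta$:
\begin{align*}
(p\cdot\eta)(D)&=\eta'\big(\Theta(\varphi_k(x;c_k))_k\big)=\hat\eta\big(\Theta(\varphi_k(x;\sigma(c_k)))_k\big)\\
&=\eta\big(\Theta((s_kp)^{-1}U_k)_k\big)=\eta(p^{-1}D).
\end{align*}

Now let $\mu$ be arbitrary. By Lemma \ref{lem:sandwich}(2) and (3), the map $p\mapsto p\cdot\eta$ is continuous, and $(\mu\cdot\eta)(D')=\int(p\cdot\eta)(D')\,d\mu(p)$ for clopen $D'$. Regular measures commute with bounded directed suprema of continuous functions, so this identity holds for open $D'$. By Dynkin's lemma it holds for Borel $D'$. Take $D'=D$ and use the first case.
\end{proof}

\begin{definition}
Let $\mathcal B$ be the Boolean algebra of subsets of $S$ generated by the sets $s^{-1}W$, for $s\in S$ and $W\subseteq S$ clopen. Let $\Sigma$ be the $\sigma$-algebra generated by $\mathcal B$.
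\end{definition}

By Fact \ref{fact:nip}(1), $\Sigma$ consists of Borel sets. It contains the clopen sets. Since $p^{-1}(s^{-1}W)=(sp)^{-1}W$, both $\mathcal B$ and $\Sigma$ are closed under $B\mapsto p^{-1}B$.

\begin{theorem}\label{thm:fubini}
Let $\mu,\nu\in\FM$ and $B\in\Sigma$. The map $p\mapsto\one_{p^{-1}B}$ from $S$ to $L^1(\nu)$ is $\Sigma$-measurable with separable range, and it is continuous if $B$ is clopen. For every bounded $\Sigma$-measurable function $F$,
\begin{equation}\label{eq:fubini}
(\mu*\nu)(F)=\iint F(pq)\,d\nu(q)\,d\mu(p).
\end{equation}
\end{theorem}

\begin{proof}
Let $B\in\mathcal B$. Collecting the parameters involved in one finite tuple, we can write $B=\{q:q\cdot r\in D\}$ with $D$ as in Lemma \ref{lem:boolean}. Put $\eta=\nu\cdot r$. Then
$$\nu(p^{-1}B)=\eta(p^{-1}D)\quad\text{and}\quad(\mu*\nu)(B)=((\mu*\nu)\cdot r)(D)=(\mu\cdot\eta)(D).$$
So Lemma \ref{lem:boolean} gives \eqref{eq:fubini} for $F=\one_B$, and Lemma \ref{lem:sandwich}(2) gives continuity when $B$ is clopen. For $B=s^{-1}W$, the map in question is $p\mapsto\one_{(sp)^{-1}W}$. It is therefore a uniform limit of maps that are constant on the pieces of a finite partition into members of $\mathcal B$. This property passes to Boolean combinations. The monotone class theorem finishes the proof.
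\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:assoc}]
Let $\mu,\nu,\lambda\in\FM$ and $f\in C(S)$. The function $t\mapsto\int f(ts)\,d\lambda(s)$ is continuous, so two applications of \eqref{eq:fubini} give
$$((\mu*\nu)*\lambda)(f)=\iiint f(pqs)\,d\lambda(s)\,d\nu(q)\,d\mu(p).$$
On the other hand, $(\mu*(\nu*\lambda))(f)=\iint f(pt)\,d(\nu*\lambda)(t)\,d\mu(p)$. For each $p$, the function $t\mapsto f(pt)$ is $\Sigma$-measurable. Applying \eqref{eq:fubini} to it yields the same triple integral.
\end{proof}

\begin{remark}\label{rem:order}
Theorem \ref{thm:fubini} also shows that $\mu\mapsto\mu*\nu$ is continuous. Moreover, for $f,f_1,f_2\in C(S)$, the function $f_1(p)f_2(q)f(pq)$ may be integrated against $\mu$ and $\nu$ in either order. Indeed, by linearity we may assume that $f_1\mu$ and $f_2\nu$ are probability measures, and then we compare \eqref{eq:def} with \eqref{eq:fubini}.
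\end{remark}

\section{A measurable Rees theorem}\label{sec:rees}

By an \emph{idempotent space} we mean a standard probability space $(Z,m)$ with a Borel map $(x,y)\mapsto xy$ that sends $m\otimes m$ to $m$ and satisfies $(xy)z=x(yz)$ almost everywhere. In this section $x,y,z$ denote points of $Z$, and maps are identified when they agree almost everywhere. The following result is modeled on \cite{Pym,HR}, but no topology is given, so the compact group has to be constructed.

\begin{theorem}\label{thm:rees}
For every idempotent space $(Z,m)$ there are a Rees space $(R,\rho)$ and an isomorphism of probability spaces $\kappa\colon Z\to R$ such that $\kappa(xy)=\kappa(x)\kappa(y)$ almost everywhere.
\end{theorem}

\subsection{The outer factors}

\begin{lemma}\label{lem:outer}
There are Borel maps $i\colon Z\to I$ and $j\colon Z\to J$ to standard spaces with the following properties. Let $\alpha,\beta$ be their laws, let $m=\int m_a\,d\alpha(a)$ be the disintegration over $i$, and let $x,y$ be independent with law $m$.
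\begin{enumerate}
\item A Borel function $F$ satisfies $F(xy)=F(x)$ almost surely if and only if it is a function of $i$. It satisfies $F(xy)=F(y)$ if and only if it is a function of $j$.
\item The conditional law of $xy$ given $(x,i(y))$ is $m_{i(x)}$. The conditional law of $xy$ given $y$ depends only on $j(y)$.
\item $xy$ is independent of $i(y)$, and $i(y)$ is independent of $j(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $EF(x):=\int F(xy)\,dm(y)$ is a contraction of $L^2(m)$, and $E^2=E$ by associativity. So $E$ is an orthogonal projection. If $F$ is real and $EF=F$, then
$$\iint|F(xy)-F(x)|^2\,dm\,dm=2\|F\|^2-2\langle EF,F\rangle=0.$$
Hence the range of $E$ consists of the functions with $F(xy)=F(x)$. These are the functions measurable with respect to a $\sigma$-algebra, and we let $i$ generate it. Then $E$ is the conditional expectation given $i$, so the law of $xy$ given $x$ is $m_{i(x)}$. Define $j$ symmetrically. This proves (1) and the second part of (2).

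Let $z$ be a third independent sample. Given $(x,y)$, the point $x(yz)=(xy)z$ has law $m_{i(xy)}=m_{i(x)}$. Since $i(y)=i(yz)$, the triple $(x,i(y),x(yz))$ has the same law as $(x,i(y),xy)$. This proves (2). Integrating over $x$, we see that $xy$ is independent of $i(y)$. Then so is $j(xy)=j(y)$.
\end{proof}

\subsection{The compact group}
For a standard probability space $Y$, let $\End(Y)$ be the monoid of measure-preserving maps $Y\to Y$. Fix a bounded Polish metric on $Y$, and put $d(A,A')=\int\operatorname{dist}(Aw,A'w)\,dw$. This metric is complete and separable, composition is continuous, and $d(AV,A'V)=d(A,A')$.

\begin{lemma}\label{lem:end}
An idempotent Borel probability measure $\chi$ on $\End(Y)$ is the Haar measure of a compact group of automorphisms of $Y$.
\end{lemma}

\begin{proof}
The support $C$ of $\chi$ is a closed subsemigroup. By Lemma \ref{lem:outer} for $(\End(Y),\chi)$, the right translate $\chi V$ depends only on $j(V)$. So $\chi AV=\chi V$ for almost all $A,V$. Right multiplication by $V$ is injective, hence $\chi A=\chi$ for almost all $A$. By continuity this holds for all $A\in C$.

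Fix $V\in C$ and $\epsilon>0$. For $A\in C$, the $\epsilon$-ball around $VA$ has the same positive measure as the $\epsilon$-ball around $V$. Hence $VC$ is totally bounded. Its closure is a compact right ideal of $C$, so it contains an idempotent. By right cancellation, this idempotent is the identity. Therefore $C=\overline{VC}$ is compact, and $VC=C$. Thus $C$ is a compact group, and $\chi$ is a right-invariant measure on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rees}]
Put $Y_a=(Z,m_a)$. By Lemma \ref{lem:outer}(2), for almost every $(x,a)\in Z\times I$ the map $y\mapsto xy$ is a measure-preserving map $T_x^a\colon Y_a\to Y_{i(x)}$. Associativity says that
\begin{equation}\label{eq:cocycle}
T_{xy}^a=T_x^{i(y)}T_y^a\qquad\text{for $(m\otimes m\otimes\alpha)$-almost every $(x,y,a)$.}
\end{equation}
Below, base points are regarded as random too. Each use of \eqref{eq:cocycle} is then on a triple with law $m\otimes m\otimes\alpha$. By Fubini's theorem, the conclusions hold for almost every base point.

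\smallskip\noindent\emph{Step 1: the group.}
Let $a\in I$ be a base point. Take independent $v,v'$ with law $m_a$ and $y,y'$ with law $m$. Consider the loop
$$\ell(v,y):=T_v^{i(y)}T_y^a\in\End(Y_a).$$
By Lemma \ref{lem:outer}(3), $yv'$ has law $m$ and is independent of $a$. So \eqref{eq:cocycle} gives
$$\ell(v,y)\ell(v',y')=T_v^{i(y)}T_{yv'}^{i(y')}T_{y'}^a=\ell\big(v,(yv')y'\big).$$
The pair $(v,(yv')y')$ again has law $m_a\otimes m$. Thus the law of $\ell(v,y)$ is idempotent. By Lemma \ref{lem:end}, it is the Haar measure of a compact group $K_a$. In particular, almost every $T_y^a$ has a left inverse, and so is an isomorphism.

\smallskip\noindent\emph{Step 2: the coordinates.}
Fix a base point $x_0\in Z$. Put $a_0=i(x_0)$, $Y=Y_{a_0}$, $K=K_{a_0}$, and $u_a=T_{x_0}^a\colon Y_a\to Y$. Define
$$g(x):=u_{i(x)}T_x^{a_0}=\ell(x_0,x)\in K,\qquad c(x,a):=u_{i(x)}T_x^au_a^{-1}.$$
By \eqref{eq:cocycle}, $g(xy)=c(x,i(y))g(y)$. So $c$ takes values in $K$ and has a Borel version. The element
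$$g(x)^{-1}c(x,a)=(T_x^{a_0})^{-1}T_x^au_a^{-1}$$
is unchanged when $x$ is replaced by $zx$, again by \eqref{eq:cocycle}. By Lemma \ref{lem:outer}(1), it equals $P(j(x),a)$ for a Borel map $P\colon J\times I\to K$. Hence
$$g(xy)=g(x)P(j(x),i(y))g(y).$$
Thus $\kappa:=(i,g,j)$ preserves multiplication almost everywhere.

\smallskip\noindent\emph{Step 3: the law of $\kappa$.}
Take independent $v,v'$ with law $m_{a_0}$ and $x,y,z$ with law $m$. By Lemma \ref{lem:outer}, the points $yv'$, $v(yv')$ and $x(v(yv'))$ have laws $m$, $m_{a_0}$ and $m$, respectively. So $t:=(x(v(yv')))z$ has law $m$. Four applications of \eqref{eq:cocycle} give
$$T_t^{a_0}=T_x^{a_0}\,T_v^{i(y)}\,T_y^{a_0}\,T_{v'}^{i(z)}\,T_z^{a_0}.$$
Therefore
$$\kappa(t)=\big(i(x),\ g(x)\,\ell(v,y)\,\ell(v',z),\ j(z)\big).$$
Here $\ell(v,y)$ has law $h_K$ and is independent of $(x,v',z)$. It follows that $\kappa_*m=\alpha\otimes h_K\otimes\beta$.

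\smallskip\noindent\emph{Step 4: $\kappa$ is an isomorphism.}
Almost every $u_a$ is an isomorphism, so $y\mapsto(i(y),x_0y)$ identifies $Z$ with $I\times Y$. Under this identification, left multiplication by $x$ is
$$(a,w)\mapsto(i(x),\,c(x,a)w).$$
By Step 3, for almost every $a$ the pair $(i(x),c(x,a))$ has law $\alpha\otimes h_K$. So for almost all $a,b\in I$, $k\in K$ and $w\in Y$,
$$g(b,kw)=k\,g(a,w)\qquad\text{and}\qquad j(b,kw)=j(a,w).$$
Thus $g$ and $j$ are functions of $w$ alone, and $g(kw)=kg(w)$. By continuity of the action of $K$ on measurable functions, this holds almost everywhere for each $k$.

A $K$-invariant function $F$ on $Y$, regarded as a function on $Z$, satisfies $F(xy)=F(y)$. So it is a function of $j$. By the Peter--Weyl theorem, the components of the square-integrable maps $F\colon Y\to\mathbb C^d$ with $F(kw)=\tau(k)F(w)$ span a dense subspace of $L^2(Y)$, where $\tau$ ranges over the finite-dimensional unitary representations of $K$. For such $F$, the map $w\mapsto\tau(g(w))^{-1}F(w)$ is $K$-invariant. Hence $F$ is a function of $(g,j)$. So $\kappa$ generates the $\sigma$-algebra of $Z$ modulo null sets, as required.
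\end{proof}

\begin{remark}\label{rem:unique}
In a Rees space, the maps of Lemma \ref{lem:outer} are the two outer coordinates, and the loops of Step 1 act by left translations on $K$. So $(I,\alpha)$, $K$ and $(J,\beta)$ are determined by $Z$ up to isomorphism.
\end{remark}

\section{Classification of idempotent measures}\label{sec:class}

We first use the Fubini theorem to replace $(S,\mu)$ by an idempotent space. We then show that for definable measures the basic identities hold on the whole support.

\subsection{Arbitrary invariant measures}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\mu$ has Rees coordinates on $\{\varphi\}$, then by \eqref{eq:fubini},
$$(\mu*\mu)(\varphi)=(\rho\otimes\rho)(\{(v,w):vw\in B_\varphi\})=\rho(B_\varphi)=\mu(\varphi).$$
This proves one implication.

Now let $\mu$ be idempotent, and let $\FA$ be its measure algebra. The clopen sets are dense in $\FA$, so every element has a representative in $\Sigma$. For $B\in\Sigma$, Theorem \ref{thm:fubini} shows that $p\mapsto\one_{p^{-1}B}$ is an element of $L^1(\mu;L^1(\mu))=L^1(\mu\otimes\mu)$. It is the indicator function of an element $\Delta B$ of the product measure algebra $\FA\otimes\FA$. The map $\Delta$ preserves Boolean operations, and
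$$(\mu\otimes\mu)(\Delta B)=(\mu*\mu)(B)=\mu(B)$$
by \eqref{eq:fubini}. So $\Delta$ induces a measure-preserving embedding $\FA\to\FA\otimes\FA$.

We check that $(\id\otimes\Delta)\Delta=(\Delta\otimes\id)\Delta$. It is enough to consider a clopen set $W$, and we regard both sides as $L^1(\mu)$-valued functions of $(p,q)$. The section of $(\id\otimes\Delta)\Delta W$ at $p$ is $\Delta(p^{-1}W)$. Its section at $q$ is $q^{-1}(p^{-1}W)=(pq)^{-1}W$. For the other side, the continuous map $t\mapsto\one_{t^{-1}W}$ is a uniform limit of locally constant maps $H_n\colon S\to L^1(\mu)$. The function $(\Delta\otimes\id)H_n$ is $(p,q)\mapsto H_n(pq)$, so the limit also has section $(pq)^{-1}W$. All of these descriptions hold for almost every $p$ and then almost every $q$, which proves the identity.

Let $\Phi$ be countable. Each element of $\FA\otimes\FA$ lies in $\FA'\otimes\FA'$ for some countably generated $\sigma$-subalgebra $\FA'$. Iterating this observation, we find a countably generated $\FA_0\subseteq\FA$ that contains $\Phi$ and satisfies $\Delta\FA_0\subseteq\FA_0\otimes\FA_0$. Choose generators $B_n\in\Sigma$ of $\FA_0$, and put
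$$Z=2^\omega,\qquad\zeta=(\one_{B_n})_n\colon S\to Z,\qquad m=\zeta_*\mu.$$
Choose Borel subsets of $Z\times Z$ representing the elements $\Delta B_n$. Their indicator functions are the coordinates of a Borel multiplication on $Z$ which induces $\Delta|_{\FA_0}$. By the properties of $\Delta$ proved above, $(Z,m)$ is an idempotent space. By the definition of $\Delta$, we have $\zeta(pq)=\zeta(p)\zeta(q)$ for almost every $p$ and then almost every $q$.

Let $\kappa$ be the composition of $\zeta$ with the isomorphism from Theorem \ref{thm:rees}. For $\varphi\in\Phi$, choose a Borel set $B_\varphi$ such that $[\varphi]\mathbin\triangle\kappa^{-1}[B_\varphi]$ is null. This null set belongs to $\Sigma$, so by \eqref{eq:fubini} it almost surely does not contain $pq$. Thus we have Rees coordinates on $\Phi$.

Finally, apply Fact \ref{fact:nip}(2) to $\varphi(x;\bar y)\mathbin\triangle\varphi(x';\bar y)$. It shows that the instances of any one formula form a totally bounded subset of $\FA$. If $\CL$ and $M$ are countable, then $\FA$ is separable, and we can take $\FA_0=\FA$.
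\end{proof}

\subsection{Definable measures}

\begin{definition}\label{def:haar}
Let $K$ be a subgroup of $S$, whose identity may be any idempotent type. We call $h\in\FM$ a \emph{Haar measure on $K$} if $k*h=h=h*k$ for all $k\in K$, and $h(B)=1$ for every $B\in\Sigma$ containing $K$.
\end{definition}

\begin{lemma}\label{lem:haar}
A Haar measure $h$ on $K$ is unique and idempotent. If $\CL$ and $M$ are countable, then its factors $I$ and $J$ are trivial, so up to null sets it is the Haar measure of a compact group.
\end{lemma}

\begin{proof}
Let $h'$ be a Haar measure on $K$, and let $f\in C(S)$. The function $p\mapsto(p*h')(f)$ is continuous. The function $q\mapsto(h*q)(f)$ is $\Sigma$-measurable, by Fact \ref{fact:nip}(2). On $K$ they have the constant values $h'(f)$ and $h(f)$, respectively. Integrating the first against $h$ and the second against $h'$ gives $h'(f)=(h*h')(f)=h(f)$. For $h'=h$, these two functions are the conditional expectations of $f$ given $i$ and given $j$ (for the second, use Remark \ref{rem:order}). Both are constant almost everywhere, so $I$ and $J$ are trivial.
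\end{proof}

\begin{proposition}\label{prop:support}
Let $\mu\in\FM$ be idempotent and definable over $M$. For all $p,q\in\supp(\mu)$,
$$pq\in\supp(\mu),\qquad(pq)*\mu=p*\mu,\qquad\mu*(pq)=\mu*q.$$
\end{proposition}

\begin{proof}
The first assertion is in \cite[Section 8.1]{GHK}; we recall the argument. Let $W$ be a clopen neighborhood of $pq$. Then $\{p':p'q\in W\}$ is a neighborhood of $p$, so $(\mu*q)(W)>0$. This number is continuous in $q$, hence $\mu(W)=\int(\mu*q')(W)\,d\mu(q')>0$.

For $F\in C(S)$, put $R_qF(p):=F(pq)$. We claim that $q\mapsto R_qF\in L^2(\mu)$ is continuous. We may assume that $F$ is the indicator function of $\varphi(b;\bar y)$. Then $R_qF$ is the indicator function of $\varphi(c;\bar y)$, where $c\models q\cdot\tp(b/M)$. By definability, the number $\mu(\varphi(c;\bar y)\mathbin\triangle\varphi(c';\bar y))$ is continuous in $\tp(cc'/M)$. It depends only on the pair $(\tp(c/M),\tp(c'/M))$, because $\supp(\mu)\subseteq S$. So it is a continuous function on $X\times X$ that vanishes on the diagonal. The claim follows.

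Fix a real $f\in C(S)$. Put $F(p)=(p*\mu)(f)$ and $F'(q)=(\mu*q)(f)$. Both functions are continuous. By associativity and idempotence,
$$\int F(pq)\,d\mu(q)=F(p)\qquad\text{and}\qquad\int F'(pq)\,d\mu(p)=F'(q).$$
Expanding the squares and using Remark \ref{rem:order}, we obtain
$$\int\|R_qF-F\|_2^2\,d\mu(q)=0=\int\|R_qF'-F'(q)\|_2^2\,d\mu(q).$$
By the claim, both integrands are continuous, so they vanish at every $q\in\supp(\mu)$. For such $q$, the continuous functions $R_qF-F$ and $R_qF'-F'(q)$ vanish almost everywhere, and hence on $\supp(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:def}]
If (2) holds, then $\mu*\mu=\mu_1*h*h*h*\mu_2=\mu$ by Lemma \ref{lem:haar}.

Assume (1). By Proposition \ref{prop:support}, $C=\supp(\mu)$ is a compact left topological semigroup. Let $u$ be an idempotent in a minimal left ideal of $C$, so that $K=uCu$ is its Ellis group. Put
$$\mu_1=\mu*u,\qquad\mu_2=u*\mu,\qquad h=u*\mu*u.$$
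Then $\mu_2*\mu_1=h$. By Proposition \ref{prop:support},
$$\mu*u*\mu=\int(pu)*\mu\,d\mu(p)=\int p*\mu\,d\mu(p)=\mu.$$
Hence $\mu_1*h*\mu_2=\mu$.

For $k\in K$ we have $uk=k=ku$. So the same proposition gives $k*\mu=u*\mu$ and $\mu*k=\mu*u$, and therefore $k*h=h=h*k$. By \eqref{eq:fubini}, $h(B)=\mu(\{p:upu\in B\})$ for $B\in\Sigma$. This equals $1$ when $B\supseteq K$.
\end{proof}

\begin{question}
Does every idempotent in $\FM$ admit an exact factorization as in Theorem \ref{thm:def}?
\end{question}

\section{Conjecture (A) and stability}\label{sec:A}

We now construct fim idempotents whose factor $J$ is nontrivial. They are averages along indiscernible sequences, a source of generically stable measures introduced in \cite{HPS}. Here the terms of the sequence are copies of $M$ inside $M$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The stable case is proved in \cite[Section 8.3]{GHK}. Let $T$ be unstable. In a Skolemization of $T$, take an indiscernible sequence $(a_s)_{s\in\Q}$ and an $\CL$-formula $\theta$ such that $\models\theta(a_s,a_t)$ if and only if $s<t$. Let $M$ be the $\CL$-reduct of the Skolem hull of this sequence. Every increasing map $e\colon\Q\to\Q$ induces an elementary embedding $\hat e\colon M\to M$.

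Partition $\Q$ into convex sets $Q_t\cong\Q$, for $t\in\Q\cap[0,1]$, arranged in the order of their indices. Choose isomorphisms $e_t\colon\Q\to Q_t$. Put
$$p_t=\tp(\hat e_t(\bar m)/\FC)\in S,\qquad\mu_n=\frac1n\sum_{k=1}^np_{k/n}.$$
By the definition of the product, $p_sp_t=\tp(\hat e_t\hat e_s(\bar m)/\FC)$. For any choice of increasing maps $f_t\colon\Q\to Q_t$, the sequence $(\hat f_t(\bar m))_t$ is indiscernible. By NIP, for each $\varphi(x;\bar y)$ there is $N_\varphi$ such that no instance of $\varphi$ changes its truth value more than $N_\varphi$ times along any such sequence.

In particular, $\{t:\varphi(b;\bar y)\in p_t\}$ is a union of at most $N_\varphi+1$ convex sets. So $\mu_n$ converges to some $\mu\in\FM$, uniformly on the instances of each formula. Thus $\mu$ is definable over $M$ and finitely satisfiable in $M$. By Fact \ref{fact:nip}(5), it is fim.

\begin{clm}
$\mu*\mu=\mu$.
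\end{clm}

Fix $\varphi(b;\bar y)$ and $s$. The types $p_sp_t$ and $p_t$ disagree on this formula for at most $N_\varphi+1$ values of $t$. Otherwise, choosing $f_t\in\{e_t,e_te_s\}$ suitably would produce more than $N_\varphi$ changes of truth value. Hence $\mu_n*\mu_n-\mu_n\to0$. By uniform convergence, $\mu*\mu_n-\mu_n*\mu_n\to0$. By definability, $\mu*\mu_n\to\mu*\mu$. This proves the claim.

\begin{clm}
No $q\in\supp(\mu)$ contains $\pi(\bar y;\bar m)$.
\end{clm}

Let $z$ be the part of $\bar y$ corresponding to $a_0$, and let $b=a_l$ for some $l\in Q_{1/2}$. The formula $\theta(z,b)$ belongs to $p_t$ and to every $p_sp_t$ when $t<1/2$. It belongs to none of these types when $t>1/2$. Hence $\mu(\theta(z,b))=1/2$, while $(\mu*p_t)(\theta(z,b))\in\{0,1\}$ for $t\neq1/2$. The support of $\mu$ lies in the closure of $\{p_t:t\neq1/2\}$. By continuity, $(\mu*q)(\theta(z,b))\in\{0,1\}$ for all $q\in\supp(\mu)$.

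Suppose that such a $q$ contains $\pi(\bar y;\bar m)$. Choose $\sigma\in\aut(\FC)$ with $\sigma(\bar m)\models q|_M$. Then $\sigma\in\stab(\mu)$, and so
$$(\mu*q)(\theta(z,b))=\mu(\theta(z,\sigma^{-1}(b)))=\mu(\theta(z,b))=1/2.$$
This contradiction proves the claim and the theorem.
\end{proof}

Both outer factors can be atomless, even for a smooth measure.

\begin{example}[Dense order]
Let $M=(\Q,<)$ and $\bar y=(y_a)_{a\in\Q}$. For irrational $t$, let $t^-$ be the cut of $\FC$ whose lower part consists of the elements lying below some rational number less than $t$. Take irrational $s\in(1,2)$, $t\in(0,1)$ and $t'\in(2,3)$. Let $p_{s,t,t'}\in S$ place $y_a$ in the cut $t^-$ for $a<s$, and in the cut $t'^-$ for $a>s$. Then
$$p_{s,t,t'}\;p_{s_1,t_1,t_1'}=p_{s,t_1,t_1'}.$$
Let $\mu$ be the Lebesgue average of these types. Each $y_a$ has an atomless distribution on the cuts of $\Q$, so $\mu$ is smooth over $M$ by quantifier elimination. In particular it is definable, and integrating the displayed identity gives $\mu*\mu=\mu$. Here $I=(1,2)$, $J=(0,1)\times(2,3)$, and $K$ is trivial.
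\end{example}

Conjecture (A) holds for types in rosy theories \cite{GHK}. The next example shows that rosiness cannot be replaced by NIP.

\begin{example}[Dense tree]\label{ex:tree}
Let $T$ be the theory of dense, infinitely branching meet-trees. It is NIP and has quantifier elimination in the language $\{\leq,\wedge\}$ \cite[Section 2.3]{Sim}. Fix a countable model $M$ and $o\in M$. Let $p\in S$ be the type
$$\tp(\bar m/\emptyset)\cup\{y>o,\ \ y\wedge c=o\wedge c\ :\ y\in\bar y,\ c\in\FC\},$$
which puts a copy of $M$ in a new open cone above $o$. It is definable over $M$. It is finitely satisfiable in $M$, because finitely many parameters miss some open cone of $M$ above $o$. So $p$ is generically stable.

Work in a larger monster model, let $p'$ be the invariant extension of $p$, and let $\sigma(\bar m)\models p$. Then $\sigma(p')$ puts a copy of $M$ in a new open cone above $\sigma(o)$. This copy lies in the open cone above $o$ that contains $\sigma[M]$. Hence $pp=\sigma(p')|_\FC=p$. However, $\stab(p)=\aut(\FC/o)$, whereas $\sigma(o)\neq o$.
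\end{example}

\section{Random walks}\label{sec:walk}

Identify $\sigma\in\aut(M)$ with $\tp(\sigma^{-1}(\bar m)/\FC)\in S$. This is a homomorphism, and $\sigma\cdot r=\sigma(r)$ for $r\in X$. Let $\nu$ be a countably supported probability measure on $\aut(M)$. As an element of $\FM$, it is definable over $M$. Let $\mu$ be a cluster point of the averages $\nu_n=\frac1n\sum_{k=1}^n\nu^{*k}$. Left continuity gives $\mu*\nu=\mu$, and definability gives $\nu*\mu=\mu$. Hence $\nu_n*\mu=\mu$, and $\mu$ is idempotent by left continuity.

Call $f\in C(S)$ \emph{harmonic} if $f(\tau)=\sum_\sigma\nu(\sigma)f(\tau\sigma)$ for all $\tau\in\aut(M)$. If $\sigma_1,\sigma_2,\dots$ are independent with law $\nu$, then the bounded martingale $f(\sigma_1\cdots\sigma_n)$ converges almost surely to some $f_\infty$. We call the probability space generated by all these $f_\infty$ the \emph{definable Poisson boundary} of $\nu$. It is the part of the usual Poisson boundary detected by harmonic functions that are uniformly approximable by externally definable step functions.

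Part (2) below is a counterpart, without amenability, of the unique ergodicity of minimal tame amenable flows (see \cite{HK}). Its proof uses the martingale method familiar from products of random matrices \cite{Fur,BQ}.

\begin{theorem}\label{thm:walk}
\begin{enumerate}
\item If $\CL$ and $M$ are countable, then the factor $(I,\alpha)$ of $\mu$ is isomorphic to the definable Poisson boundary of $\nu$. In particular, it does not depend on the choice of the cluster point.
\item Let $\Gamma$ be the semigroup generated by $\{\sigma:\nu(\sigma)>0\}$. Every minimal nonempty closed $\Gamma$-invariant set $Y\subseteq S_x(M)$ carries exactly one Keisler measure $\eta$ with $\nu\cdot\eta=\eta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For $f\in C(S)$, put $Ef(p)=(p*\mu)(f)$. This is the conditional expectation of $f$ given $i$. It is continuous, and it is harmonic because $\nu*\mu=\mu$. Conversely, let $f$ be harmonic. For $\tau\in\aut(M)$ we have $(\tau*\nu_n)(f)=f(\tau)$, and so $Ef(\tau)=f(\tau)$, since $\tau$ is a definable type. By continuity, $Ef=f$ on $\supp(\mu)$. So the harmonic functions generate the same $\sigma$-algebra as $i$, modulo $\mu$-null sets. For harmonic $f^1,\dots,f^d$ and continuous $H$,
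$$\mathbb E\,H(f^1_\infty,\dots,f^d_\infty)=\lim_n\nu^{*n}\big(H(f^1,\dots,f^d)\big)=\mu\big(H(f^1,\dots,f^d)\big).$$
Thus $f\mapsto f_\infty$ preserves joint distributions, and it induces the required isomorphism.

(2) For $r\in Y$, the measure $\mu\cdot r$ is stationary and concentrates on $Y$. For uniqueness, fix a clopen set $U$ and put $F(r)=(\mu\cdot r)(U)$. By Fact \ref{fact:nip}(1) and (2), $F$ is a uniform limit of averages of indicator functions of constructible sets. Each such indicator function, restricted to $Y$, is continuous on a dense open set. By the Baire category theorem, $F|_Y$ has a point of continuity $r_*$.

Given $\epsilon>0$, let $V$ be an open neighborhood of $r_*$ in $Y$ on which $|F-F(r_*)|<\epsilon$. By minimality and compactness, finitely many sets $\gamma^{-1}V$ with $\gamma\in\Gamma$ cover $Y$. So from any $r\in Y$, the chain $r_n=\sigma_n\cdots\sigma_1(r)$ almost surely visits $V$. Since $\mu*\nu=\mu$, the sequence $F(r_n)$ is a bounded martingale. Optional stopping gives $|F(r)-F(r_*)|\leq\epsilon$. Hence $F$ is constant on $Y$.

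If $\eta$ is a stationary measure on $Y$, then $\nu_n\cdot\eta=\eta$. By Lemma \ref{lem:sandwich}(2) and (3), $\mu\cdot\eta=\eta$. Therefore $\eta(U)=\int F\,d\eta=F(r_*)$, which does not depend on $\eta$.
\end{proof}

\end{document}
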